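\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the asymptotics of the integrated density of states for random Schr\"odinger operators associated with pairwise interaction processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Nakagawa's theorem on the integrated density of states \(N(\lambda)\) for nonpositive potentials associated with repulsive pairwise interaction processes, by which \(\log N(\lambda)\) is asymptotic to an explicit multiple of \(-\lambda^2\) as \(\lambda\downarrow-\infty\). The upper bound is derived from a weighted form of Tur\'an's theorem, which controls the square of the potential by the number of interacting pairs. Neither path integrals nor a discretization of the potential is needed, and the resulting bound holds for every \(\lambda<0\).

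\medskip\noindent
\textbf{MSC2020 subject classifications:} Primary 82B44, Secondary 60G55; 05C69.
\end{abstract}

\section{Introduction}

Let \(\eta\) be a stationary and ergodic point process on \(\R^d\), and let \(u_0\) be a nonpositive function, the \emph{single site potential}. They define a random Schr\"odinger operator on \(L^2(\R^d)\):
\begin{equation}\label{operator}
H_\eta=-\Delta+V_\eta,\qquad V_\eta(x)=\sum_{y\in\eta}u_0(x-y).
\end{equation}
Its \emph{integrated density of states (IDS)} is
\begin{equation}\label{ids}
N(\lambda)=\lim_{L\to\infty}L^{-d}\mathcal N_L(\lambda,\eta),
\end{equation}
where \(\mathcal N_L(\lambda,\eta)\) counts, with multiplicity, the Dirichlet eigenvalues of \(H_\eta\) on the cube \(\Lambda_L=(-L/2,L/2)^d\) that do not exceed \(\lambda\). General references are \cite{CL,PF}.

For a Poisson point process and a continuous, compactly supported \(u_0\not\equiv0\), Pastur \cite{Pastur} showed that \(\log N(\lambda)\sim-|\lambda|\log|\lambda|/\max|u_0|\) as \(\lambda\downarrow-\infty\), where \(\sim\) means that the ratio tends to one. Nakagawa \cite{Nakagawa} extended this to Gibbs point processes with weak interactions, a separate result that we do not revisit. The main result of \cite{Nakagawa} is that repulsion changes the order of decay. For a pair potential \(\varphi\) that vanishes outside a set \(S\) and is at least \(\varphi(0)>0\) on \(S\), under mild regularity conditions,
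\begin{equation}\label{main}
\log N(\lambda)\sim-\frac{\varphi(0)}{2\|u_0\|_S^2}\lambda^2\qquad(\lambda\downarrow-\infty),
\end{equation}
with \(\|u_0\|_S\) as in \eqref{norm} below. Singular single site potentials are treated by periodic approximation in \cite{KP} for Poisson processes and in \cite{Nakagawa2} for Gibbs processes.

The difficult half of \eqref{main} is the upper bound. Its proof in \cite{Nakagawa} starts from a path integral estimate of the Laplace transform of \(N\). It then approximates \(u_0\) by step functions on a grid, estimates the joint law of the occupation numbers of the cells, bounds a multiple Gaussian sum by recursively eliminating interacting cells, and proves that the discretized norms converge to \(\|u_0\|_S\).

Our purpose is to replace all of these steps by one deterministic inequality. If \(\varphi\ge a>0\) on \(S\), then every finite configuration \(\eta\), with energy \(U(\eta)\), satisfies
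\begin{equation}\label{idea}
\frac{a}{2\|u_0\|_S^2}\,V_\eta(x)^2\le U(\eta)+\frac a2\,\#\eta\qquad\text{for all }x\in\R^d.
\end{equation}
The Gibbs weight \(e^{-U}\) cancels the first term on the right. So the depth of the potential on a unit cube has a Gaussian moment with exactly the constant in \eqref{main}, and Neumann bracketing finishes the proof.

The combinatorics behind \eqref{idea}, Lemma \ref{turan}, is known in graph theory. It is a weighted form of the theorems of Tur\'an and of Motzkin and Straus \cite{MS,GHPR}. We prove it by the random ordering argument \cite{AS} for the Caro--Wei bound \cite{Caro,Wei}, whose weighted version is in \cite{STY}. Deducing Gaussian tails from a quadratic lower bound on the energy is the idea of Ruelle's superstability estimates \cite{Ruelle}. What is new here is the observation that Lemma \ref{turan}, applied to the points themselves, gives the sharp constant at once. For the lower bound we keep the clustered configurations of \cite{Nakagawa} and only shorten the computation.

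Section \ref{gibbs sec} recalls the Gibbs point processes and compares them locally with the Poisson process. Section \ref{bracket sec} proves the two bracketing bounds that we need. Section \ref{pair sec} states and proves the theorem. We take for granted only the existence of the IDS and the min--max principle.

\section{Gibbs point processes}\label{gibbs sec}

Let \(\mathcal C\) be the space of locally finite subsets of \(\R^d\). For a Borel set \(\Lambda\), write \(|\Lambda|\) for its volume, \(\eta_\Lambda=\eta\cap\Lambda\), and \(M_\Lambda(\eta)=\#\eta_\Lambda\). We give \(\mathcal C\) the \(\sigma\)-algebra generated by the functions \(M_\Lambda\), and denote by \(\Pi\) the law of the Poisson point process of intensity one.

Throughout, \(\varphi:\R^d\to[0,\infty]\) is measurable and even, and \(\varphi(x)=0\) for \(|x|>R\), where \(R>0\). The energy of a finite configuration \(\eta\) is
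\[
U(\eta)=\sum_{\{x,y\}\subset\eta,\ x\ne y}\varphi(x-y).
\]
For bounded \(\Lambda\) and \(\eta,\gamma\in\mathcal C\), put
\[
U_{\Lambda,\gamma}(\eta)=U(\eta_\Lambda)+\sum_{x\in\eta_\Lambda}\sum_{y\in\gamma\setminus\Lambda}\varphi(x-y),
\qquad Z_\Lambda(\gamma)=\int e^{-U_{\Lambda,\gamma}}\,d\Pi .
\]

\begin{definition}
A probability measure \(P\) on \(\mathcal C\) is the law of a \emph{pairwise interaction process} for \(\varphi\) if it satisfies the \emph{DLR equation}
\begin{equation}\label{dlr}
\int f\,dP=\iint f\big(\eta_\Lambda\cup(\gamma\setminus\Lambda)\big)\frac{e^{-U_{\Lambda,\gamma}(\eta)}}{Z_\Lambda(\gamma)}\,\Pi(d\eta)P(d\gamma)
\end{equation}
for all measurable \(f\ge0\) and all bounded Borel sets \(\Lambda\) with \(|\Lambda|>0\).
\end{definition}

See \cite{Dereudre} for background. From now on \(P\) is such a law, and it is stationary and ergodic under the translations \(\eta\mapsto\eta-z\), \(z\in\R^d\). We use \eqref{dlr} only through the following standard comparison.

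\begin{lemma}\label{density}
Let \(\Lambda\) be a bounded Borel set with \(|\Lambda|>0\), and let \(\Gamma=\{x\mid\operatorname{dist}(x,\Lambda)\le R\}\). If \(f\ge0\) is a measurable function of \(\eta_\Lambda\), then
\[
e^{-|\Gamma|}\int f e^{-U(\eta_\Lambda)}\,d\Pi\le\int f\,dP\le e^{|\Lambda|}\int f e^{-U(\eta_\Lambda)}\,d\Pi .
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{dlr}, since \(U_{\Lambda,\gamma}(\eta)\ge U(\eta_\Lambda)\) and \(Z_\Lambda(\gamma)\ge\Pi(M_\Lambda=0)=e^{-|\Lambda|}\). For the lower bound, apply \eqref{dlr} in \(\Gamma\), use \(Z_\Gamma\le1\), and keep only the event \(\{M_{\Gamma\setminus\Lambda}(\eta)=0\}\). On this event \(U_{\Gamma,\gamma}(\eta)=U(\eta_\Lambda)\). Under \(\Pi\) it is independent of \(\eta_\Lambda\) and has probability at least \(e^{-|\Gamma|}\).
\end{proof}

\section{Dirichlet--Neumann bracketing}\label{bracket sec}

Let \(u_0\le0\) be bounded and integrable. In this setting the IDS exists (see \cite[Chapter VI]{CL} and \cite[Section 3]{Nakagawa}). That is, \(V_\eta\in L^p_{\mathrm{loc}}\) for all \(p<\infty\) almost surely, and there is a nonrandom nondecreasing function \(N\) such that \eqref{ids} holds almost surely at each continuity point \(\lambda\) of \(N\).

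The next bounds are of a classical kind (cf.\ \cite{KM,CL,PF}). We include their proof.

\begin{proposition}\label{bracket}
Let \(\lambda\) be a continuity point of \(N\).
\begin{description}
\item[(i)] If \(\ell>0\) and \(A\) is an event such that \(V_\eta\le\lambda-d\pi^2/\ell^2\) on \(\Lambda_\ell\) for all \(\eta\in A\), then
\[
N(\lambda)\ge\ell^{-d}P(A).
\]
\item[(ii)] If \(W:\mathcal C\to[0,\infty)\) is measurable and \(V_\eta\ge-W(\eta)\) on \(\Lambda_1\) for all \(\eta\), then
\[
N(\lambda)\le\sum_{m\in\mathbb Z_{\ge0}^d}P\big(W\ge\pi^2|m|^2-\lambda\big).
\]
\end{description}
\end{proposition}

\begin{proof}
Cut \(\Lambda_{n\ell}\) into \(n^d\) cubes \(z+\Lambda_\ell\), with \(\ell=1\) in case (ii), and note that \(V_\eta(z+\cdot)=V_{\eta-z}\). By the min--max principle, \(\mathcal N_{n\ell}(\lambda,\eta)\) lies between the total numbers of Dirichlet and of Neumann eigenvalues \(\le\lambda\) of \(H_\eta\) on the small cubes \cite[Section XIII.15]{RS}. The lowest Dirichlet eigenvalue of \(-\Delta\) on \(\Lambda_\ell\) is \(d\pi^2/\ell^2\), and its Neumann eigenvalues on \(\Lambda_1\) are \(\pi^2|m|^2\), \(m\in\mathbb Z_{\ge0}^d\). Hence, in the two cases,
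\[
\frac{\mathcal N_{n\ell}(\lambda,\eta)}{(n\ell)^d}\ge\frac1{(n\ell)^d}\sum_z1_A(\eta-z),\qquad
\frac{\mathcal N_n(\lambda,\eta)}{n^d}\le\frac1{n^d}\sum_{z,m}1_{\{W\ge\pi^2|m|^2-\lambda\}}(\eta-z).
\]
The left sides tend to \(N(\lambda)\) almost surely as \(n\to\infty\). By stationarity, the expectations of the right sides equal the asserted bounds for every \(n\). Now apply Fatou's lemma. In case (i) we use its reverse form, which is valid because the right side is at most \(\ell^{-d}\).
\end{proof}

\section{Pairwise interactions}\label{pair sec}

\subsection{Main results}

We impose on the Borel set \(S\subset\R^d\) the condition of \cite{Nakagawa}:
\begin{description}
\item[(S)] \(S\) is nonempty and bounded, \(S=-S\), and \(\alpha\overline S\subset\operatorname{Int}S\) whenever \(0<\alpha<1\).
\end{description}
Letting \(\alpha\downarrow0\) shows that \(0\in\overline S\), and therefore \(0\in\operatorname{Int}S\). Call a set \emph{\(S\)-separated} if no difference of two distinct points of it lies in \(S\), and put
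\begin{equation}\label{norm}
\|u\|_S^2=\sup\Big\{\sum_{x\in I}u(x)^2\ \Big|\ I\subset\R^d\text{ is finite and \(S\)-separated}\Big\}.
\end{equation}
Since \(S\) is bounded, taking infinite sets \(I\) as in \cite{Nakagawa} gives the same value. Note that \(|u|\le\|u\|_S\) everywhere.

The following are Theorem 4.1 and Corollary 4.2 of \cite{Nakagawa}, with the additional estimate \eqref{explicit}.

\begin{theorem}\label{thm}
Suppose that \(S\) satisfies \textbf{(S)}, and that \(u_0\le0\) is continuous and integrable with \(0<\|u_0\|_S<\infty\). Let \(N\) be the IDS for a stationary and ergodic pairwise interaction process for \(\varphi\).
\begin{description}
\item[(a)] If \(\varphi\) vanishes outside \(S\), is upper semi-continuous at \(0\), and \(\varphi(0)>0\), then
\[
\liminf_{\lambda\downarrow-\infty}\lambda^{-2}\log N(\lambda)\ge-\frac{\varphi(0)}{2\|u_0\|_S^2}.
\]
\item[(b)] If \(u_0\) is compactly supported and \(\varphi\ge a\) on \(S\) for a constant \(a>0\), then there is \(C<\infty\) such that
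\begin{equation}\label{explicit}
N(\lambda)\le C\exp\Big(-\frac{a\lambda^2}{2\|u_0\|_S^2}\Big)\qquad\text{for all }\lambda<0.
\end{equation}
In particular, \(\limsup_{\lambda\downarrow-\infty}\lambda^{-2}\log N(\lambda)\le-a/(2\|u_0\|_S^2)\).
\end{description}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that \(S\) satisfies \textbf{(S)}, and that \(u_0\le0\) is continuous, compactly supported and not identically zero. Let \(\varphi\) be continuous at \(0\), vanish outside \(S\), and satisfy \(\varphi\ge\varphi(0)\in(0,\infty)\) on \(S\). Then \eqref{main} holds for every stationary and ergodic pairwise interaction process for \(\varphi\).
\end{corollary}

\begin{proof}
As \(0\in\operatorname{Int}S\), the number of points of an \(S\)-separated set in \(\operatorname{supp}u_0\) is uniformly bounded. So \(0<\|u_0\|_S<\infty\), and Theorem \ref{thm} applies with \(a=\varphi(0)\).
\end{proof}

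The basic example is the Strauss process \cite{Strauss}, for which \(S\) is a ball and \(\varphi=a1_S\).

Because \(N\) is monotone and its continuity points are dense, it suffices to prove Theorem \ref{thm} with \(\lambda\) restricted to these points. We do so below.

\subsection{Proof of Theorem \ref{thm} (a)}

Following \cite{Nakagawa}, we create a deep well out of several clusters that do not interact with each other.

\begin{proof}[Proof of Theorem \ref{thm} (a)]
We may assume \(\varphi(0)<\infty\). Fix \(b>\varphi(0)\) and \(0<s<\|u_0\|_S^2\). Take an \(S\)-separated set \(\{x_1,\dots,x_k\}\) with \(u_0(x_j)<0\) and \(\sum_ju_0(x_j)^2>s\). Dilating it by a factor slightly larger than one preserves these inequalities and, by \textbf{(S)}, makes it \(\overline S\)-separated. Choose \(0<v_j<|u_0(x_j)|\) with \(\sum_jv_j^2=s\). Then choose \(\ell>0\) so small that, for all \(w\in\Lambda_{2\ell}\),
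\begin{equation}\label{small}
u_0(x_j+w)\le-v_j,\qquad\varphi(w)\le b,\qquad x_i-x_j+w\notin S\quad(i\ne j).
\end{equation}
By the last condition, the cubes \(Q_j=\Lambda_\ell-x_j\) are disjoint, and points in different cubes do not interact. Let \(\Lambda\) be their union.

For \(\lambda<0\), put
\[
t=\frac{|\lambda|+d\pi^2/\ell^2}{s},\qquad n_j=\lceil tv_j\rceil,\qquad A=\{M_{Q_j}=n_j\text{ for all }j\}.
\]
For \(\eta\in A\) and \(x\in\Lambda_\ell\), \eqref{small} and \(u_0\le0\) give
\[
V_\eta(x)\le-\sum_jn_jv_j\le-ts=\lambda-\frac{d\pi^2}{\ell^2},\qquad U(\eta_\Lambda)\le\frac b2\sum_jn_j^2 .
\]
By Proposition \ref{bracket} (i) and Lemma \ref{density}, with \(c>0\) independent of \(\lambda\),
\[
N(\lambda)\ge\ell^{-d}P(A)\ge c\,\exp\Big(-\frac b2\sum_jn_j^2\Big)\prod_j\frac{\ell^{dn_j}}{n_j!}.
\]
Since \(n_j=v_j|\lambda|/s+O(1)\), the logarithm of the right side is \(-b\lambda^2/(2s)+O(|\lambda|\log|\lambda|)\). Let \(\lambda\downarrow-\infty\), and then \(b\downarrow\varphi(0)\) and \(s\uparrow\|u_0\|_S^2\).
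\end{proof}

\subsection{Proof of Theorem \ref{thm} (b)}

For a finite set \(F\subset\R^d\), let
\[
D(F)=\#\{(x,y)\in F\times F\mid x-y\in S\}.
\]
The pairs are ordered, and the diagonal is included because \(0\in S\).

\begin{lemma}\label{turan}
For every finite \(F\subset\R^d\),
\[
\Big(\sum_{x\in F}u_0(x)\Big)^2\le\|u_0\|_S^2\,D(F).
\]
\end{lemma}

\begin{proof}
For \(x\in F\), the set \(F_x=\{y\in F\mid x-y\in S\}\) contains \(x\). Order \(F\) uniformly at random, and let \(I\) consist of those \(x\) that come first in \(F_x\). Then \(x\in I\) with probability \(1/\#F_x\). Moreover \(I\) is \(S\)-separated, since two distinct points of \(I\) with difference in \(S=-S\) would each precede the other. Therefore
\[
\sum_{x\in F}\frac{u_0(x)^2}{\#F_x}=\mathbb E\sum_{x\in I}u_0(x)^2\le\|u_0\|_S^2 .
\]
As \(\sum_{x\in F}\#F_x=D(F)\), the Cauchy--Schwarz inequality gives the claim.
\end{proof}

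\begin{proof}[Proof of Theorem \ref{thm} (b)]
Put \(\kappa=a/(2\|u_0\|_S^2)\) and \(\Lambda=\Lambda_1-\operatorname{supp}u_0\), a bounded open set. For \(x\in\Lambda_1\), only the points of \(\eta_\Lambda\) contribute to \(V_\eta(x)\). Lemma \ref{turan} with \(F=x-\eta_\Lambda\), for which \(D(F)=D(\eta_\Lambda)\), shows that
\[
|V_\eta(x)|\le W(\eta):=\|u_0\|_S\sqrt{D(\eta_\Lambda)}\qquad(x\in\Lambda_1).
\]
Since \(\varphi\ge a\) on \(S\) and \(\varphi\ge0\) elsewhere,
\[
\kappa W(\eta)^2=\frac a2D(\eta_\Lambda)\le U(\eta_\Lambda)+\frac a2M_\Lambda(\eta).
\]
Hence Lemma \ref{density} gives
\[
K:=\int e^{\kappa W^2}dP\le e^{|\Lambda|}\int e^{aM_\Lambda/2}\,d\Pi=\exp\big(e^{a/2}|\Lambda|\big)<\infty .
\]
By Proposition \ref{bracket} (ii) and Markov's inequality, for \(\lambda<0\),
\[
N(\lambda)\le K\sum_{m\in\mathbb Z_{\ge0}^d}e^{-\kappa(|\lambda|+\pi^2|m|^2)^2}
\le Ke^{-\kappa\lambda^2}\sum_{m\in\mathbb Z_{\ge0}^d}e^{-\kappa\pi^4|m|^4}.
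\]
The last series converges, which proves \eqref{explicit}.
\end{proof}

\begin{remark}
This proof does not use the continuity of \(u_0\), and from \textbf{(S)} it uses only \(0\in S=-S\). So \eqref{explicit} holds for every bounded symmetric Borel set \(S\ni0\) on which \(\varphi\ge a\), and every measurable, compactly supported \(u_0\le0\) with \(0<\|u_0\|_S<\infty\).
\end{remark}

\end{document}
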